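\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Vb}{\overline{V}}

\title{Blowup for a heat equation with a critical gradient term:\\
a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
$$\partial_t U=\Delta U+\alpha|\nabla U|^2+e^U,\qquad x\in\RN,\quad \alpha>-1 .$$
Ghoul, Nguyen and Zaag constructed for it a solution which blows up at a single point with a
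logarithmically corrected profile. We give a short proof of their theorem. Starting from the
explicit datum $-\ln(1+a|x|^2)$ with $a$ small, we show by the maximum principle that the Hessian
of $e^{-U}$ stays close to an explicit multiple of the identity. The blowup profile, the single
point blowup and the final profile follow by integration. No spectral analysis, topological
argument, modulation or energy estimate is needed. We also obtain an equivalent of the gradient of
the final profile, and the stability of the solution.
\end{abstract}

\section{Introduction.}

This paper deals with the nonlinear heat equation
\begin{equation}\label{eq:U}
\partial_t U=\Delta U+\alpha|\nabla U|^2+e^U,\qquad x\in\RN,\quad N\ge1,\quad \alpha>-1 .
\end{equation}
Its gradient term is critical, since the scaling $U\mapsto 2\ln\lambda+U(\lambda x,\lambda^2t)$
preserves the equation. The Cauchy problem is locally well posed in the affine space
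$$\Hc=\psi+W^{1,\infty}(\RN),\qquad \psi(x)=-\ln(1+a|x|^2),$$
which does not depend on the choice of $a>0$. A function $f(x,t)$ is said to blow up at time $T$ at
the point $x_0$ if $|f(x_n,t_n)|\to\infty$ along some sequence $(x_n,t_n)\to(x_0,T)$. We are
concerned with solutions whose behavior at blowup is described by
\begin{equation}\label{def:Phi}
\Phi_\alpha(z)=-\ln\Big(1+\frac{|z|^2}{4+4\alpha}\Big),\qquad
z=\frac{x}{\sqrt{(T-t)|\ln(T-t)|}} .
\end{equation}

For $\alpha=0$, this profile was derived by Bebernes and Bricher \cite{BB92} and by Herrero and
Vel\'azquez \cite{HV93}, and Bressan \cite{Bre90,Bre92} constructed stable solutions which follow
it. For $\alpha\neq0$, the function $u=e^{\alpha U}$ solves
$\partial_tu=\Delta u+\alpha u^{1+1/\alpha}$. When $\alpha>0$ this is the power equation, for which
the construction is due to Bricmont and Kupiainen \cite{BK94} and to Merle and Zaag \cite{MZ97b}.
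When $\alpha<0$ it is a quenching equation of the type studied in \cite{MZ97a}. Ghoul, Nguyen and
Zaag \cite{GNZ17} treated \eqref{eq:U} for all $\alpha>-1$. They linearize around the profile in
similarity variables, control the solution in three regions as in \cite{MZ97a}, and select the
initial datum by a degree argument. A separate regularity criterion then excludes other blowup
points.

Two simpler approaches to such profiles have appeared since. For $\partial_tu=\Delta u+u^2$, Hou,
Nguyen and Wang \cite{HNW24} replaced the spectral and topological arguments by a dynamic rescaling
and singularly weighted energy estimates involving $2N+10$ derivatives. For radially decreasing
solutions, Souplet \cite{Sou19,Sou21} obtained sharp \emph{upper} bounds from the maximum principle,
by refining the method of Friedman and McLeod \cite{FM85} (see also \cite{BE89}). The matching lower
bounds, in \cite{Sou19} and in the extensions \cite{CS24,Cha26}, still rest on an analysis of center
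manifold type in similarity variables.

We show here that the maximum principle alone gives the following result, which contains
\cite[Theorem 1.1]{GNZ17}.

\begin{theorem}[\textbf{A blowup solution with profile $\Phi_\alpha$}]\label{th:1}
Let $N\ge1$, $\alpha>-1$ and $0<T\le\frac12$. Equation \eqref{eq:U} has a smooth solution on
$\RN\times[0,T)$, with $U(t)\in\Hc$, which has the following properties.
\begin{itemize}
\item[(i)] There is $C>0$ such that for every $t\in[0,T)$,
\begin{equation}\label{eq:profile}
\Big\|(T-t)e^{U(x,t)}-e^{\Phi_\alpha(z)}\Big\|_{W^{1,\infty}(\RN)}\le\frac{C}{\sqrt{|\ln(T-t)|}},
\end{equation}
where the norm is taken in the variable $z$ of \eqref{def:Phi}.
\item[(ii)] The functions $U$, $e^U$ and $\nabla U$ all blow up at time $T$ at the origin. For each
$\varepsilon>0$, $e^U$ and $\nabla U$ stay bounded on $\{|x|\ge\varepsilon\}$.
\item[(iii)] There is $U^*\in C^1(\RN\setminus\{0\})$ such that $U(t)\to U^*$ and
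$\nabla U(t)\to\nabla U^*$ as $t\to T$, locally uniformly in $\RN\setminus\{0\}$. As $x\to0$,
\begin{equation}\label{eq:final}
U^*(x)=\ln\frac{(8+8\alpha)|\ln|x||}{|x|^2}+O\Big(\frac1{\sqrt{|\ln|x||}}\Big),\qquad
\nabla U^*(x)=-\frac{2x}{|x|^2}+o\Big(\frac1{|x|}\Big).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{GNZ17}, the gradient in \eqref{eq:profile} is estimated in the variable $y=x/\sqrt{T-t}$.
Since $\nabla_y=|\ln(T-t)|^{-1/2}\nabla_z$, the estimate above is stronger. That paper also proves
$|\nabla U^*|\le C/|x|$ and conjectures that $|x||\nabla U^*|$ has a positive limit. By
\eqref{eq:final}, this holds for our solution and the limit is $2$. For the gradient profile of the
power equation, see Duong, Ghoul and Zaag \cite{DGZ21}.
\end{remark}

\begin{remark}
Up to a translation in time, $U$ is the solution with initial datum $\psi=-\ln(1+a|x|^2)$, where $a$
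is any sufficiently small positive number.
\end{remark}

Our main estimate is local and uses no symmetry. It therefore also gives the stability statement of
\cite{GNZ17}.

\begin{theorem}[\textbf{Stability}]\label{th:2}
Let $\hat U$ be the solution built in the proof of Theorem \ref{th:1}, with blowup time $\hat T$. If
$U_0\in\Hc$ and $\|U_0-\hat U(0)\|_{W^{1,\infty}}$ is small enough, then the solution $U$ with datum
$U_0$ has a finite existence time $T$, and there is $x_*\in\RN$ such that $U(x_*+\cdot,t)$ satisfies
(i)--(iii). Moreover, $(T,x_*)\to(\hat T,0)$ as $\|U_0-\hat U(0)\|_{W^{1,\infty}}\to0$.
\end{theorem}

We now describe the proof. We work with $v=e^{-U}$, which vanishes at the blowup point, and show that
\begin{equation}\label{eq:idea}
\nabla^2v=\frac{I}{(2+2\alpha)L}+O(L^{-3/2}),\qquad L=A+\ln\Big(1+\frac tv\Big),
\end{equation}
in the whole space and up to the blowup time, where $A$ is a large constant. This estimate mentions
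neither the blowup time nor the blowup point. Hence the unstable modes attached to these two
parameters never appear, and no initial datum has to be selected. All three parts of Theorem
\ref{th:1} are read off from \eqref{eq:idea} by Taylor's formula.

The closest earlier work is \cite{Sou21}. For $\alpha=0$, Souplet applies the maximum principle to
functions such as $U_r+re^U/(2(A+U))$, and obtains $v_r/r\ge 1/(2(A-\ln v))$. This is a radial and
one-sided form of \eqref{eq:idea}. The change of unknown $v=e^{-U}$ is classical. Preserving a
pinching condition on a symmetric matrix by testing it on an eigenvector is the method of Hamilton
\cite{Ham82} and Huisken \cite{Hui84}, and adding a gradient term to a barrier for second
derivatives goes back to Bernstein. The new point, to our knowledge, is that the term
$|\nabla v|^2/(vL)$ absorbs the errors in \emph{both} directions, so that \eqref{eq:idea} propagates
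by itself. None of the results quoted above is used in the proofs.

\medskip
\noindent The paper is organized in the following way.\\
- Section \ref{sec:form} explains where $L$ comes from and gives the identities satisfied by $v$.\\
- Section \ref{sec:exist} proves Theorem \ref{th:1}, assuming one a priori estimate.\\
- Section \ref{sec:apriori} proves that estimate.\\
- Section \ref{sec:stab} proves Theorem \ref{th:2}. It is not needed for Theorem \ref{th:1}.\\
- Appendix \ref{app:local} contains the routine local existence argument.

\section{Formulation of the problem.}\label{sec:form}

Throughout the paper we write
$$\beta=1+\alpha>0,\qquad b=\frac1{2\beta},\qquad v=e^{-U},\qquad M=\nabla^2v,\qquad
P=\frac{|\nabla v|^2}{v},$$
and $|M|$ denotes the operator norm. Equation \eqref{eq:U} is equivalent to
\begin{equation}\label{eq:v}
\partial_tv=\Delta v-\beta P-1,\qquad v>0 .
\end{equation}

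\subsection{A formal analysis.}
This subsection only serves as motivation. Suppose that $v$ has its minimum at the origin, and that
$M\approx\mu(t)I$ nearby with $\mu$ small. Then $\partial_tv\approx-1$, so that
$v\approx T-t+\mu|x|^2/2$. Differentiating \eqref{eq:v} twice at the origin and dropping the fourth
derivatives, we find $\mu'\approx-2\beta\mu^2/(T-t)$. Hence $\mu\approx b/|\ln(T-t)|$, which is the
profile \eqref{def:Phi}. Since $T$ is not known in advance, we shall write this law with $v$ in place
of $T-t$.

\subsection{Transformation of the problem.}
Given $A\ge1$ and a solution $v$ of \eqref{eq:v}, we set, for $t\ge0$,
$$L=A+\ln\frac{v+t}{v}\ \ge A,\qquad \theta=\frac{t}{v+t}\in[0,1),\qquad
S=M-\frac{\nabla v\otimes\nabla v}{v},$$
and we introduce the parabolic operator
$$\Dc=v\,(\partial_t-\Delta)+2\beta\,\nabla v\cdot\nabla .$$
It obeys the rules
\begin{equation}\label{eq:rules}
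\Dc f(X)=f'(X)\Dc X-f''(X)\,v|\nabla X|^2,\qquad
\Dc(XY)=X\Dc Y+Y\Dc X-2v\nabla X\cdot\nabla Y .
\end{equation}

\begin{lemma}[\textbf{Evolution of $M$, $P$ and $L$}]\label{lem:id}
Let $v$ be a smooth solution of \eqref{eq:v} and let $\omega$ be a fixed unit vector. Then
\begin{align}
\Dc v_{\omega\omega}&=-2\beta|S\omega|^2+\beta Pv_{\omega\omega},\label{eq:DM}\\
\Dc P&=P+\beta P^2-2\operatorname{tr}S^2, & v\nabla P&=(2M-PI)\nabla v,\label{eq:DP}\\
\Dc L&=1-\theta(2+\beta-\theta)P, & v\nabla L&=-\theta\nabla v.\label{eq:DL}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $vP=|\nabla v|^2$ once gives the formula for $\nabla P$. Differentiating it twice
gives
$vP_{\omega\omega}+2v_\omega P_\omega+Pv_{\omega\omega}
=2|M\omega|^2+2\nabla v\cdot\nabla v_{\omega\omega}$.
We substitute $P_\omega$ and complete the square to get
\begin{equation}\label{eq:Pww}
vP_{\omega\omega}=2\nabla v\cdot\nabla v_{\omega\omega}+2|S\omega|^2-Pv_{\omega\omega}.
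\end{equation}
Since $(\partial_t-\Delta)v_{\omega\omega}=-\beta P_{\omega\omega}$, this proves \eqref{eq:DM}. Next,
we sum \eqref{eq:Pww} over an orthonormal basis and subtract the result from
$v\partial_tP=2\nabla v\cdot\nabla\partial_tv-P\partial_tv$. By \eqref{eq:v},
$$v(\partial_t-\Delta)P=-2\beta\nabla v\cdot\nabla P+P(\beta P+1)-2\operatorname{tr}S^2,$$
which is \eqref{eq:DP}. Finally, $\Dc v=v(\beta P-1)$ and $\Dc(v+t)=\beta vP$. By \eqref{eq:rules},
$$\Dc\ln v=\beta P-1+P,\qquad \Dc\ln(v+t)=\beta(1-\theta)P+(1-\theta)^2P .$$
The difference is $\Dc L$. The formula for $\nabla L$ is immediate.
\end{proof}

Let $X_k$ be the Banach space of $C^k$ functions on $\RN$ which tend to $0$ at infinity together with
their derivatives up to order $k$. The next lemma is proved in Appendix \ref{app:local}.

\begin{lemma}[\textbf{Local solution}]\label{lem:local}
Let $a>0$ and $c=2Na-4\beta a-1$. There are $T_*\in(0,\infty]$ and a radial solution of \eqref{eq:v}
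on $\RN\times[0,T_*)$, smooth for $t>0$, of the form
$$v=1+a|x|^2+ct+\zeta,\qquad \zeta\in C([0,T_*),X_2),\qquad \zeta(0)=0 .$$
If $T_*<\infty$, then $\|\zeta(t)\|_{X_2}+\|1/v(t)\|_{L^\infty}$ is unbounded as $t\to T_*$.
\end{lemma}

\section{Proof of the existence, assuming the a priori estimate.}\label{sec:exist}

The solution will be controlled by two pointwise inequalities.

\begin{definition}[\textbf{Pinched solutions}]\label{def:pinch}
Let $K\ge1$ and $A\ge\max\{9b^2K^2,\,17b^{-2},\,3Nb+3\}$. A solution $v$ of \eqref{eq:v} is
\emph{pinched} at $(x,t)$ if, at this point,
\begin{equation}\label{eq:pinch}
\Big|M-\frac bL\,I\Big|\le E:=\frac{KP}{L}+\frac1{L^{3/2}}\qquad\text{and}\qquad PL\le3b .
\end{equation}
It is \emph{strictly pinched} there if both inequalities are strict.
\end{definition}

The three lower bounds on $A$, together with \eqref{eq:v}, give in turn at every pinched point
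\begin{equation}\label{eq:conseq}
E\le\frac{2}{L^{3/2}},\qquad \frac b{2L}\,I<M<\frac{3b}{2L}\,I,\qquad
|\partial_tv+1|\le\frac{3Nb+3}{2L}\le\frac12 .
\end{equation}
In particular, a pinched solution is convex in $x$ and decreasing in $t$. The key fact, proved in
Section \ref{sec:apriori}, is that equality in \eqref{eq:pinch} cannot be reached at an interior
point.

\begin{proposition}[\textbf{A priori estimate}]\label{prop:apriori}
There are $K$ and $A_0$, depending only on $N$ and $\alpha$, such that the following holds for
$A\ge A_0$. Let $0<r<t_1$, and let $v$ be a smooth solution of \eqref{eq:v} which is pinched on
$B(x_1,r)\times(t_1-r,t_1]$. Then $v$ is strictly pinched at $(x_1,t_1)$.
\end{proposition}

In the rest of this section, $K$ and $A\ge A_0$ are fixed accordingly.

\begin{proposition}[\textbf{Existence of a pinched solution}]\label{prop:exist}
Let $a=b/(2A)$. The solution $v$ of Lemma \ref{lem:local} is strictly pinched on
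$\RN\times[0,T_*)$. Moreover, $\frac23\le T_*\le2$ and $v(0,t)\to0$ as $t\to T_*$.
\end{proposition}

\begin{proof}
At $t=0$ we have $L=A$, $M=(b/A)I$ and $PL<4aA=2b$, so $v$ is strictly pinched. Fix $t'<T_*$. Since
$\zeta([0,t'])$ is compact in $X_2$, we have
$$L\to A,\qquad M\to (b/A)I,\qquad PL\to2b\qquad\text{as }|x|\to\infty,$$
uniformly for $t\in[0,t']$, while $E\ge L^{-3/2}$. Hence the set of points of $\RN\times[0,t']$ where
$v$ is not strictly pinched is compact, and it does not meet $\{t=0\}$. If it is not empty, let
$(x_1,t_1)$ be one of its points with least time. By continuity, $v$ is pinched on
$\RN\times[0,t_1]$, which contradicts Proposition \ref{prop:apriori}. So $v$ is strictly pinched on
$\RN\times[0,T_*)$.

By \eqref{eq:conseq}, $1-\frac32t\le v(0,t)\le1-\frac12t$, and therefore $T_*\le2$. Again by
\eqref{eq:conseq}, $\zeta$ and $\nabla^2\zeta$ are bounded on $\RN\times[0,T_*)$, hence so is
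$\nabla\zeta$. By Lemma \ref{lem:local}, $1/v$ must be unbounded. Since $v$ is radial, convex and
decreasing in time, this means that $v(0,t)\to0$. It follows that $T_*\ge\frac23$.
\end{proof}

It remains to integrate \eqref{eq:pinch}. Only the case $\Omega=\RN$ of the next statement is needed
for Theorem \ref{th:1}.

\begin{proposition}[\textbf{Profile of a pinched solution}]\label{prop:profile}
Let $\Omega\subset\RN$ be open and convex, with $0\in\Omega$, and let $0\le t_1<T<\infty$. Let $v$ be
a solution of \eqref{eq:v}, pinched on $\Omega\times[t_1,T)$, such that $v(0,t)\to0$ as $t\to T$.
Then $U=-\ln v$ satisfies the conclusions of Theorem \ref{th:1} for $x\in\Omega$ and
$t\in[t_1,T)$, provided that $t$ is close enough to $T$ in (i).
\end{proposition}

\begin{proof}
In this proof, constants may depend on $K$, $A$ and $T$. We write
$$\tau=T-t,\qquad s=|\ln\tau|,\qquad z=\frac{x}{\sqrt{\tau s}},\qquad V(z)=\frac{v(x,t)}{\tau},\qquad
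\Vb(z)=1+\frac b2|z|^2 ,$$
so that $\tau e^U=1/V$ and $e^{\Phi_\alpha}=1/\Vb$.

\medskip
\noindent\textit{Step 1: The limit at time $T$.}
By \eqref{eq:conseq}, $v(t)$ decreases uniformly to a convex function $v^*\ge0$ with $v^*(0)=0$.
Since $L$ increases with $t$, integrating the last bound in \eqref{eq:conseq} over $(t,T)$ gives
\begin{equation}\label{eq:vstar}
|v(x,t)-v^*(x)-\tau|\le\tau\min\Big\{\frac12,\frac{C}{L(x,t)}\Big\}.
\end{equation}
As $M$ is bounded, the Arzel\`a--Ascoli theorem shows that $v^*\in C^1(\Omega)$ and that
$\nabla v(t)\to\nabla v^*$ locally uniformly.

\medskip
\noindent\textit{Step 2: Proof of (i) for $|z|\le s$.}
This is the ball $|x|^2\le\tau s^3$, which lies in $\Omega$ for $t$ close to $T$. We have
$v\ge\tau/2$ and $v(0,t)\le3\tau/2$ by \eqref{eq:vstar}, and $|\nabla\sqrt v|=\sqrt P/2\le C$. Hence
$\tau/2\le v\le C\tau s^3$ in this ball, and so $L=s+O(\ln s)$ there. Since $\nabla_z^2V=sM$, it
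follows from \eqref{eq:pinch}, \eqref{eq:conseq} and \eqref{eq:vstar} that
$$\nabla_z^2V=bI+O(s^{-1/2}),\qquad V(0)=1+O(s^{-1}),\qquad V\ge1-Cs^{-1}.$$
For any unit vector $\omega$, Taylor's formula then gives
$$1-Cs^{-1}\le V(s^{-1/2}\omega)\le1+s^{-1/2}\,\omega\cdot\nabla_zV(0)+Cs^{-1},$$
so that $\nabla_zV(0)=O(s^{-1/2})$. (For a radial solution this vector is zero.) Integrating the
estimate of $\nabla_z^2V$ from the origin, we obtain
\begin{equation}\label{eq:V}
V=\Vb\,\big(1+O(s^{-1/2})\big),\qquad \nabla_zV=\nabla_z\Vb+O\big(s^{-1/2}(1+|z|)\big)
\qquad\text{for }|z|\le s .
\end{equation}
Since $(1+|z|)/\Vb^{2}$ is bounded, $1/V-1/\Vb$ and its gradient are $O(s^{-1/2})$ for $|z|\le s$.

\medskip
\noindent\textit{Step 3: Proof of (i) for $|z|\ge s$.}
By \eqref{eq:V}, $V\ge bs^2/4>V(0)$ on the sphere $|z|=s$ when $s$ is large. By convexity,
$V\ge bs^2/4$ for $|z|\ge s$. Moreover, $|\nabla_zV|^2=sPV\le CsV$. Hence
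$$1/V+|\nabla_z(1/V)|\le 1/V+Cs^{1/2}V^{-3/2}\le Cs^{-2}\qquad\text{for }|z|\ge s .$$
The same bound holds for $1/\Vb$, and (i) is proved.

\medskip
\noindent\textit{Step 4: Proof of (iii).}
For $x\ne0$ small, choose $t$ close to $T$ such that $|z|=s$, that is, $|x|^2=\tau s^3$. Then
$s=2|\ln|x||+3\ln s$. By \eqref{eq:vstar} and \eqref{eq:V},
\begin{equation}\label{eq:vfinal}
v^*(x)=\tau V+O(\tau)=\frac{b|x|^2}{2s}\big(1+O(s^{-1/2})\big)
=\frac{|x|^2}{8\beta|\ln|x||}\Big(1+O\big(|\ln|x||^{-1/2}\big)\Big).
\end{equation}
Since $v^*$ is convex and $v^*(0)=0$, it follows that
\begin{equation}\label{eq:pos}
\inf\{v^*(x):x\in\Omega,\ |x|\ge\varepsilon\}>0\qquad\text{for every }\varepsilon>0 .
\end{equation}
With $U^*=-\ln v^*$, Step 1 now gives the convergence of $U$ and $\nabla U$, and \eqref{eq:vfinal} is
the first half of \eqref{eq:final}.

For the second half, consider the convex functions $f_r(\xi)=8\beta|\ln r|\,r^{-2}v^*(r\xi)$. By
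\eqref{eq:vfinal}, $f_r\to|\xi|^2$ as $r\to0$, uniformly for $\frac12\le|\xi|\le\frac32$. For
$0<h<\frac12$, we thus have, uniformly in the unit vectors $\xi$ and $\omega$,
$$\omega\cdot\nabla f_r(\xi)\le\frac{f_r(\xi+h\omega)-f_r(\xi)}{h}
\longrightarrow2\,\omega\cdot\xi+h\qquad\text{as }r\to0 .$$
As $h$ and $\omega$ are arbitrary, $\nabla f_r(\xi)\to2\xi$ uniformly for $|\xi|=1$. Therefore
$r\nabla U^*(r\xi)=-\nabla f_r(\xi)/f_r(\xi)\to-2\xi$, as claimed.

\medskip
\noindent\textit{Step 5: Proof of (ii).}
We have $e^U=1/v\le1/v^*$ and $|\nabla U|^2=P/v\le C/v^*$. By \eqref{eq:pos}, both are bounded for
$|x|\ge\varepsilon$. At the origin, $U(0,t)\to+\infty$. Finally, the points where $|z|=1$ tend to the
origin as $t\to T$, and there \eqref{eq:V} gives
$|\nabla U|=(\tau s)^{-1/2}|\nabla_zV|/V\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:1}}]
Let $v$ be given by Proposition \ref{prop:exist}, and let $0<T\le\frac12$. Since $T<T_*$, we may set
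$$U(x,t)=-\ln v(x,t+T_*-T),\qquad 0\le t<T .$$
This is a smooth solution of \eqref{eq:U}. At each time, $v/(1+a|x|^2)$ is bounded above and below by
positive constants and has a bounded gradient, so $U(t)\in\Hc$. Proposition \ref{prop:profile},
applied to $v$ on $\RN\times[0,T_*)$, gives (ii) and (iii). It also gives (i) for $T-t\le\tau_0$, with
some $\tau_0>0$. For $\tau_0\le T-t\le\frac12$, the left-hand side of \eqref{eq:profile} is bounded,
because $v\ge\tau_0/2$ and $|\nabla v|^2\le Cv$. So (i) holds on $[0,T)$ after increasing $C$.
\end{proof}

\section{Proof of the a priori estimate.}\label{sec:apriori}

We prove Proposition \ref{prop:apriori}. Let $K$ and $A$ be as in Definition \ref{def:pinch}, and let
$v$ be pinched on $B(x_1,r)\times(t_1-r,t_1]$. In this section, the constants in $O(\cdot)$ depend
only on $N$ and $\alpha$. In particular, they do not depend on $K$ or $A$.

\subsection{Control of the gradient.}
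Suppose that $PL=3b$ at $(x_1,t_1)$. Then $P>0$ there, and $x_1$ is a local maximum point of
$PL(\cdot,t_1)$. With $\nu=\nabla v/|\nabla v|$, the gradient formulas in \eqref{eq:DP} and
\eqref{eq:DL} give at this point
$$0=\nabla v\cdot\nabla(PL)=PL\,(2\,\nu\cdot M\nu-P)-\theta P^2 .$$
By \eqref{eq:conseq}, $2\,\nu\cdot M\nu<3b/L=P$, so the right-hand side is negative. This
contradiction shows that $PL<3b$ at $(x_1,t_1)$.

\subsection{Control of the Hessian.}
We first compute $\Dc E$. By \eqref{eq:pinch} and \eqref{eq:conseq}, the quantities $P$, $|M|$ and
$|S|$ are $O(L^{-1})$. Hence \eqref{eq:DP} and \eqref{eq:DL} give
$$\Dc L=1+O(L^{-1}),\quad \Dc P=P+O(L^{-2}),\quad v|\nabla L|^2=O(L^{-1}),\quad
v\nabla P\cdot\nabla L=O(L^{-2}).$$
From the rules \eqref{eq:rules}, we deduce that
\begin{align}
\Dc L^{-k}&=-kL^{-k-1}+O(L^{-k-2})\qquad\text{for }k=1,\tfrac32,\label{eq:DLk}\\
\Dc(P/L)&=L^{-1}\Dc P+P\,\Dc L^{-1}+2L^{-2}\,v\nabla P\cdot\nabla L=P/L+O(L^{-3}).\nonumber
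\end{align}
Therefore
\begin{equation}\label{eq:DE}
\Dc E=\frac{KP}{L}-\frac32L^{-5/2}+O(KL^{-3}).
\end{equation}

Suppose now that $|M-(b/L)I|=E$ at $(x_1,t_1)$. Then there are a unit vector $\omega$ and a sign
$\sigma=\pm1$ such that, at this point,
$$M\omega=\mu\omega\qquad\text{with}\qquad\mu=\frac bL+\sigma E .$$
Keeping $\omega$ and $\sigma$ fixed, consider the smooth function
$$F=E-\sigma\Big(v_{\omega\omega}-\frac bL\Big).$$
It is nonnegative on $B(x_1,r)\times(t_1-r,t_1]$ and vanishes at $(x_1,t_1)$. So at this point
$\partial_tF\le0$, $\nabla F=0$ and $\Delta F\ge0$, whence
\begin{equation}\label{eq:DF}
\Dc F(x_1,t_1)\le0 .
\end{equation}

On the other hand, at the same point, $|S\omega-\mu\omega|=|v_\omega||\nabla v|/v\le P$, and
$\mu=O(L^{-1})$. Thus $|S\omega|^2=\mu^2+O(P/L)$. Since $2\beta=1/b$, identity \eqref{eq:DM} gives
$$\Dc v_{\omega\omega}=-\frac{\mu^2}{b}+O\Big(\frac PL\Big)
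=-\frac b{L^2}-\frac{2\sigma E}{L}-\frac{E^2}{b}+O\Big(\frac PL\Big).$$
Here $E/L=L^{-5/2}+O(KL^{-3})$, and $E^2\le4L^{-3}$ by \eqref{eq:conseq}. By \eqref{eq:DLk}, the term
$-b/L^2$ is $\Dc(b/L)$ up to $O(L^{-3})$. We are left with
$$\Dc\Big(v_{\omega\omega}-\frac bL\Big)=-2\sigma L^{-5/2}+O\Big(\frac PL+KL^{-3}\Big).$$
Combining this with \eqref{eq:DE}, we find a constant $C_0=C_0(N,\alpha)\ge1$ such that, for either
sign $\sigma$,
$$\Dc F(x_1,t_1)\ge(K-C_0)\frac PL+\Big(\frac12-\frac{C_0K}{\sqrt L}\Big)L^{-5/2}.$$
We choose $K=C_0$, and then $A_0>4C_0^4$ satisfying the lower bounds of Definition \ref{def:pinch}.
Since $L\ge A\ge A_0$, the right-hand side is positive, which contradicts \eqref{eq:DF}. This proves
Proposition \ref{prop:apriori}. \qed

\section{Stability of the profile.}\label{sec:stab}

We prove Theorem \ref{th:2}. A perturbation in $W^{1,\infty}$ may destroy the pinching near infinity,
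so we shall use it in a ball only. We need three standard facts (see \cite{QS19} for the linear
theory).

First, $\phi=U-\psi$ solves
\begin{equation}\label{eq:phi}
\partial_t\phi=\Delta\phi+\alpha(2\nabla\psi+\nabla\phi)\cdot\nabla\phi
+\big(\alpha|\nabla\psi|^2+\Delta\psi+e^U\big).
\end{equation}
The nonlinearity is Lipschitz from bounded sets of $W^{1,\infty}$ to $L^\infty$. By Duhamel's formula,
$\phi$ depends continuously on its initial value in $W^{1,\infty}$, and it can be continued as long as
it stays bounded in this space. Second, the maximum principle holds outside a ball for subsolutions,
bounded above, of a linear heat equation with bounded lower order coefficients. Third, we have
interior regularity in the following form.
\begin{itemize}
\item[(R)] If $|\phi|\le C_1$ on $B(x_0,1)\times[t_1,t_3)$ and $t_1<t_2<t_3$, then each space-time
derivative of $U$ of positive order is bounded on $B(x_0,\frac12)\times[t_2,t_3)$. The bound depends
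only on $N$, $\alpha$, $a$, $C_1$, $t_2-t_1$ and the order.
\end{itemize}
Indeed, $w=U-\psi(x_0)$ is bounded there, and $W=\int_0^we^{\alpha\xi}d\xi$ solves
$\partial_tW-\Delta W=e^{\psi(x_0)}e^{\beta w}$. The right-hand side is a smooth function of $W$, so
the interior $L^p$ and Schauder estimates apply.

\begin{proof}[\textbf{Proof of Theorem \ref{th:2}}]
We undo the translation in time. Thus $\hat U=-\ln\hat v$, where $\hat v$ is the solution of
Proposition \ref{prop:exist}, and the initial time is $t_0=T_*-\hat T$. Let $U_n=-\ln v_n$ be maximal
solutions on $[t_0,T_n)$ such that $U_n(t_0)-\hat U(t_0)\to0$ in $W^{1,\infty}$. It is enough to prove
the conclusions for $n$ large.

Fix $t_0<t_1<t_2<T_*$, and let $t'\in(t_2,T_*)$ be arbitrary. By continuous dependence and (R),
\begin{equation}\label{eq:conv}
U_n-\hat U\to0\quad\text{in }L^\infty(\RN)\text{ and in }C^2_{\rm loc}(\RN),
\quad\text{uniformly for }t\in[t_1,t'] .
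\end{equation}
Since $\hat v\ge a|x|^2-2$ by \eqref{eq:conseq}, we can fix $R>1$ such that $\hat v\ge10$ on
$D=\{|x|\ge R-1\}$ for all $t<T_*$. Let $B=B(0,R)$, and let $t_n^*$ be the supremum of the times
$t<T_n$ such that $v_n$ is strictly pinched on $\overline B\times[t_1,t]$.

\medskip
\noindent\textit{Step 1: $t_n^*\to T_*$.}
By \eqref{eq:conv}, $t_n^*>t'$ for $n$ large. Since $\partial_tv_n\le-\frac12$ at pinched points,
$t_n^*\le t'+2v_n(0,t')$. We let $n\to\infty$ and then $t'\to T_*$. In particular, we may assume that
$t_n^*\le3$.

\medskip
\noindent\textit{Step 2: Estimates in the outer region.}
For $n$ large, $v_n(t_1)\ge9$ on $D$. As $\partial D\subset B$, \eqref{eq:conseq} gives
$4\le v_n\le C$ on $\partial D\times[t_1,t_n^*)$. Comparison with the solution $-\ln(4-t)$ of
\eqref{eq:U} shows that $U_n\le0$ on $D\times[t_1,t_n^*)$. The last bracket in \eqref{eq:phi} is then
bounded there, and the maximum principle gives $|U_n-\psi|\le C$, with $C$ independent of $n$. By (R),
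the derivatives of $U_n$ are bounded on $\{|x|>R-\frac12\}\times[t_2,t_n^*)$, uniformly in $n$. The
same holds for $\hat U$ up to time $T_*$. Hence $\hat v$ extends to $t=T_*$ in $\{|x|>R-\frac12\}$ as a
smooth pinched solution.

\medskip
\noindent\textit{Step 3: $t_n^*=T_n$ for $n$ large.}
Otherwise, along a subsequence, $v_n$ is pinched on $\overline B\times[t_1,t_n^*]$ and equality holds
in one of the inequalities \eqref{eq:pinch} at some point $(y_n,t_n^*)$. By Proposition
\ref{prop:apriori}, $|y_n|=R$, and we may assume that $y_n\to y$. By Step 2, the functions $v_n$,
$\nabla v_n$ and $\nabla^2v_n$ are Lipschitz near $\partial B$ for $t\ge t_2$, uniformly in $n$. By
\eqref{eq:conv} and Step 1, their values at $(y_n,t_n^*)$ therefore converge to those of $\hat v$,
$\nabla\hat v$ and $\nabla^2\hat v$ at $(y,T_*)$. So $\hat v$ is not strictly pinched at $(y,T_*)$,
which contradicts Proposition \ref{prop:apriori}.

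\medskip
\noindent\textit{Step 4: Conclusion.}
We now know that $T_n\to T_*$. As $t\to T_n$, $v_n(t)$ decreases uniformly on $\overline B$. Its limit
vanishes at some $x_n\in\overline B$. Indeed, if it did not, then $|\nabla U_n|^2=P/v_n$ and Step 2
would bound $U_n-\psi$ in $W^{1,\infty}$ up to time $T_n$, contrary to the maximality of $T_n$.

By \eqref{eq:conseq}, $v_n(x_n,t')\le\frac32(T_n-t')$. By \eqref{eq:conv}, every limit point $\bar x$
of $(x_n)$ thus satisfies $\hat v(\bar x,t')\le\frac32(T_*-t')$ for all $t'$. By \eqref{eq:pos},
$\bar x=0$, so $x_n\to0$.

Proposition \ref{prop:profile}, applied to $v_n(x_n+\cdot,t)$ in $B-x_n$, gives the conclusions in $B$
for $t$ close to $T_n$. For $|x|>R-\frac12$, Step 2 shows that $e^{U_n}$ and $\nabla U_n$ are bounded,
and that $U_n$ and $\nabla U_n$ converge as $t\to T_n$. With $\tau=T_n-t$, both terms on the left of
\eqref{eq:profile}, and their $z$-gradients, are then $O(\tau|\ln\tau|)$ in that region. Finally, for
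$t\ge t_0$ away from $T_n$, the functions $e^{U_n}$ and $\nabla U_n$ are bounded on $\RN$, and
$\tau\le T_n-t_0<1$. So \eqref{eq:profile} holds for these times with a larger constant.
\end{proof}

\appendix
\section{The local Cauchy problem.}\label{app:local}

We prove Lemma \ref{lem:local}. With $v=1+a|x|^2+ct+\zeta$ and the given value of $c$, equation
\eqref{eq:v} reads
$$\partial_t\zeta=\Delta\zeta+G(t,\zeta),\qquad G(t,\zeta)=\beta(4a-P).$$
For $R\ge1$, let $\mathcal O_R$ be the convex set of pairs $(t,\zeta)$ such that $0\le t\le R$,
$\|\zeta\|_{X_2}\le R$ and $v\ge1/R$. On this set,
$$v\ge(1+|x|^2)/C_R,\qquad|\nabla v|\le C_R(1+|x|),\qquad|M|\le C_R .$$
Hence $P=|\nabla v|^2/v$ and $\nabla P=(2M-PI)\nabla v/v$ are bounded, and so are their partial
derivatives with respect to $v$, $\nabla v$ and $M$. Moreover, $P\to4a$ and $\nabla P\to0$ as
$|x|\to\infty$. Thus $G:\mathcal O_R\to X_1$ is bounded and Lipschitz.

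The heat semigroup is a strongly continuous contraction semigroup on $X_2$, and
$$\|e^{t\Delta}f\|_{X_2}\le C(1+t^{-1/2})\|f\|_{X_1},\qquad
\|e^{t\Delta}f-f\|_{L^\infty}\le Ct\|f\|_{X_2}.$$
We apply the contraction principle to Duhamel's formula. From any initial pair in $\mathcal O_R$, it
gives a unique solution, continuous with values in $X_2$ and remaining in $\mathcal O_{2R}$, on a time
interval whose length depends only on $R$, $a$, $N$ and $\alpha$. This yields the maximal solution and
the continuation criterion. The solution is radial by uniqueness, and it is smooth for $t>0$ by
interior parabolic regularity. \qed

\end{document}
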